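\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ht}{\widetilde H^s}
\newcommand{\Bq}{\mathcal B_q}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\Ls}{(-\Delta)^s}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Sharp uniqueness for the fractional obstacle problem]{Sharp Uniqueness in the Inverse Obstacle Problem for the Fractional Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly what exterior measurements of the obstacle problem for $\Ls+q$ reveal about $q$. A family of nontrivial measurements determines $q$ if and only if its noncontact sets cover almost all of the domain, and otherwise we describe every potential with the same data. This holds for all $0<s<1$, for quasi upper semicontinuous obstacles, for data of any sign, and for coercive potentials in the scale-invariant space $L^{n/2s,1}$. In the setting of Uhlmann and Zimmermann, one measurement above a sharp threshold amplitude replaces their infinite family, and two measurements determine the potential and the obstacle together. The main tool is a unique continuation theorem for supersolutions: if $\Ls u\ge-|Vu|$ in an open set, and $u$ and $\Ls u$ vanish on a common subset of positive measure, then $u\equiv0$. It also removes the restriction $s\ge1/4$ from the fractional Calder\'on problem with one measurement.
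\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The operator
\[
L_q=\Ls+q,\qquad 0<s<1,
\]
is antilocal, so one pair of exterior Cauchy data fixes a function in the whole space \cite{GSU}. Passing from that function to the coefficient $q$ is a separate matter. One has to know where the equation holds, and that the function is almost nowhere zero there. We settle both points for the obstacle problem.

Let $\Omega\subset\R^n$, $n\ge2$, be bounded and open, and let $W$ be a nonempty open subset of $\Omega_e=\R^n\setminus\overline\Omega$. The state $u_f$ minimizes the energy of $L_q$ among functions with exterior value $f$ that lie above an obstacle $\psi$ in $\Omega$. One measures
\[
\Lambda_{q,\psi}(f)|_W=\Ls u_f|_W .
\]
Uhlmann and Zimmermann \cite{UZ} introduced the problem of finding $q$ from these data. Their main result \cite[Theorem 5.5]{UZ} takes $\psi\in C_c^\infty(\Omega)$ and a nonzero $0\le f_0\in C_c^\infty(\Omega_e)$. It states that the data $tf_0$, $t\in\mathbb Q_+$, distinguish bounded nonnegative potentials, provided that $s\ge1/4$ or the potentials are continuous. Under the same alternative, and under regularity assumptions that make $\{u_f>\psi\}$ open, they recover $q$ on this set from one datum \cite[Theorem 4.1]{UZ}.

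We allow every $s\in(0,1)$, every quasi upper semicontinuous obstacle, and every $q\in L^{n/2s,1}(\Omega)$ for which the energy is coercive. This Lorentz space contains $L^r(\Omega)$ for all $r>n/2s$. Theorem~\ref{thm:exact} lists all potentials that produce given data. In particular, for any family of nonzero states,
\[
\text{the data determine }q\iff \text{the sets }\{u_f>\psi\}\text{ cover }\Omega\text{ up to a null set.}
\]
Theorem~\ref{thm:global} applies this to the data $tf_0$. For $\psi$ and $f_0$ as in \cite{UZ} there is a finite threshold $t_*$. Any single amplitude $t>t_*$ determines $q$, whereas no set of amplitudes with supremum below $t_*$ does. If $f_0$ changes sign, two amplitudes suffice. If $f_0\ge0$ and $q$ is bounded, two amplitudes determine both $q$ and $\psi$, and one never does. By contrast, in the classical obstacle problem finitely many boundary measurements cannot determine the obstacle \cite{CLLOZ}.

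The main difficulty is unique continuation. For solutions of $L_qu=0$, continuation from sets of positive measure is known for $C^1$ potentials \cite{FF}, and for bounded potentials when $s\ge1/4$ \cite{GRSU}. The latter restriction goes back to \cite{Ru} and is still present in \cite{HL}. Seo \cite{Seo} treated open sets and critical potentials. Recently Prasad \cite{Pr} proved, for $n\ge3$, all $s$ and $q\in L^{n/2s}_{\rm loc}$, that a nonzero solution cannot vanish to infinite order at a point. These results need an equation, or a two-sided inequality, on an open set. For a rough obstacle the noncontact set is only quasiopen, and on open sets we know only that $L_qu\ge0$.

Theorem~\ref{thm:ucp} shows that this one-sided information suffices. Some hypothesis of the kind is needed, since a function and its Riesz potential can vanish together on a set of positive measure; see \cite{BH,Iz} for the line and \cite{BW} for the harmonic counterpart.

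The proof first finds a point where both $u$ and $\Ls u$ are flat. For local equations this strategy is due to de Figueiredo and Gossez \cite{FG}; here it requires a Marcinkiewicz integral. Inversion about that point yields a distribution whose moments all vanish and whose negative part is controlled by the potential. We bound its positive part by testing with localized nonnegative polynomials, and we close the argument with a Carleman estimate. Taylor remainders of Riesz kernels and their Mellin analysis come from Jerison, Kenig and Stein \cite{JK}, and the vanishing of the moments is a version of the cancellation lemma in \cite{Pr}. Baouendi and Rothschild \cite{BR} combined flatness with a boundary sign condition for harmonic functions. Choosing the weight so that the weighted measure concentrates is an idea of Wolff \cite{Wo}.

Section~\ref{sec:direct} sets up the direct problem, and Section~\ref{sec:ucp} proves unique continuation. Section~\ref{sec:exact} identifies the potentials with given data. Section~\ref{sec:global} treats scaled data and ends with the limits of our results.

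\section{The obstacle problem}\label{sec:direct}

\subsection{Potentials}
Functions are real valued. We put $\nu=n-2s$ and $p=n/2s$. We write $c_{n,s}|x|^{-n-2s}$ for the jump kernel of $\Ls$, and $k(x)=c|x|^{-\nu}$ for its fundamental solution. Set
\[
\|V\|_{p,1}=\int_0^\infty|\{|V|>t\}|^{1/p}\,dt,\qquad
\kappa(V;A)=\sup_{y\in\R^n}\int_A|V(x)|\,k(x-y)\,dx .
\]
The space $L^{p,1}\subset L^p$ consists of the $V$ with $\|V\|_{p,1}<\infty$. Note that $\int_B|V|\le Cr^\nu\kappa(V;B)$ for a ball $B$ of radius $r$.

\begin{lemma}[Local size of the potential]\label{lem:kato}
If $V\in L^{p,1}(\R^n)$, then $\kappa(V;B_r(x))\to0$ uniformly in $x$ as $r\to0$. For a.e.\ $x$ one has $\kappa(V;B_r(x))=O(r^{2s})$.
\end{lemma}

\begin{proof}
Since $\int_Ak(x-y)\,dx\le C|A|^{1/p}$, we have $\kappa(V;A)\le C\|V1_A\|_{p,1}$. Dominated convergence gives the first claim. For disjoint sets $A_i$, Minkowski's inequality gives $\sum_i\|V1_{A_i}\|_{p,1}^p\le\|V\|^p_{p,1}$. By Vitali's covering lemma, the set of $x$ with $\|V1_{B_r(x)}\|^p_{p,1}>Lr^n$ for some $r\le1$ therefore has measure $O(1/L)$.
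\end{proof}

Let $\Ht(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. For $q\in L^{p,1}(\Omega)$ the form
\[
\Bq(u,v)=\langle\Ls u,v\rangle+\int_\Omega quv\,dx
\]
is bounded on $H^s(\R^n)$ by Sobolev's inequality. Let $\Q$ be the set of those $q\in L^{p,1}(\Omega)$ for which $\Bq$ is coercive on $\Ht(\Omega)$. It contains all nonnegative $q\in L^{p,1}(\Omega)$.

\subsection{States and multipliers}
Elements of $H^s(\R^n)$ are taken quasicontinuous, and ``q.e.'' refers to $H^s$ capacity. We use two standard facts \cite{AH,FOT}. First, $\Ht(\Omega)$ consists of the $H^s$ functions that vanish q.e.\ outside $\Omega$. Second, a nonnegative distribution $\lambda\in\Ht(\Omega)'$ is a Radon measure that vanishes on sets of capacity zero, and $\langle\lambda,w\rangle=\int w\,d\lambda$ for $w\in\Ht(\Omega)$. The elementary inequality
\begin{equation}\label{eq:lattice}
\Bq(w,w_+)\ge\Bq(w_+,w_+)
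\end{equation}
gives the maximum principle for $q\in\Q$: if $w\in H^s(\R^n)$, $L_qw\ge0$ in an open set $O\subset\Omega$, and $w\ge0$ q.e.\ outside $O$, then $w\ge0$.

A function on $\Omega$ is \emph{quasi upper (lower) semicontinuous} if its restriction has that semicontinuity after removal of suitable open sets of arbitrarily small capacity. An \emph{obstacle} is a quasi upper semicontinuous function $\psi\colon\Omega\to[-\infty,\infty)$. This includes all quasicontinuous obstacles. For $f\in H^s(\R^n)$ the set
\[
\K_{f,\psi}=\{v\in f+\Ht(\Omega):v\ge\psi\text{ q.e.\ in }\Omega\}
\]
is closed and convex. If it is nonempty and $q\in\Q$, the projection theorem gives a unique \emph{state} $u\in\K_{f,\psi}$ with $\Bq(u,v-u)\ge0$ for all $v\in\K_{f,\psi}$. We call $\lambda=L_qu|_\Omega$ its \emph{multiplier}. The next two lemmas are standard; compare \cite[Section 2]{UZ}.

\begin{lemma}[Exhaustion]\label{lem:exh}
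If $\phi$ is quasi lower semicontinuous in $\Omega$, there are $\zeta_i\in\Ht(\Omega)$, $i\in\mathbb N$, with $0\le\zeta_i\le1$ and $\{\phi>0\}=\bigcup_i\{\zeta_i>0\}$ up to capacity zero. In particular, $\phi\le0$ a.e.\ implies $\phi\le0$ q.e.
\end{lemma}

\begin{proof}
Choose open sets $G_j$, with capacities tending to zero, off which $\phi$ is lower semicontinuous. Their capacitary potentials satisfy $0\le\eta_j\le1$, $\eta_j=1$ q.e.\ on $G_j$, and $\eta_j\to0$ q.e.\ along a subsequence. The set $O_j=\{\phi>0\}\cup(G_j\cap\Omega)$ is open. Take the functions $(1-\eta_j)\varphi$, where $\varphi\in C_c^\infty(O_j)$ runs through a sequence of cutoffs exhausting $O_j$.
\end{proof}

\begin{lemma}[Complementarity]\label{lem:comp}
A function $u\in\K_{f,\psi}$ is the state if and only if $\lambda=L_qu|_\Omega$ is a nonnegative measure with $\lambda(\{u>\psi\})=0$.
\end{lemma}

\begin{proof}
If $\lambda$ has these properties, then $\Bq(u,v-u)=\int_{\{u=\psi\}}(v-\psi)\,d\lambda\ge0$ for $v\in\K_{f,\psi}$. Conversely, let $u$ be the state. Nonnegative variations give $\lambda\ge0$. Apply Lemma~\ref{lem:exh} to $u-\psi-\varepsilon$. Then $u-\varepsilon\zeta_i\in\K_{f,\psi}$, so $\int\zeta_i\,d\lambda=0$. Hence $\lambda(\{u-\psi>\varepsilon\})=0$ for every $\varepsilon>0$.
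\end{proof}

\section{Unique continuation for supersolutions}\label{sec:ucp}

We recall antilocality and then state the new continuation theorem.

\begin{theorem}[Antilocality, {\cite[Theorem 1.2]{GSU}}]\label{thm:anti}
If $u\in H^s(\R^n)$ and $u=\Ls u=0$ in a nonempty open set, then $u\equiv0$.
\end{theorem}

\begin{theorem}[One-sided measurable UCP]\label{thm:ucp}
Let $n\ge2$, $0<s<1$ and $V\in L^{n/2s,1}(\Omega)$. Suppose that $u\in H^s(\R^n)$ satisfies
\[
g:=\Ls u\ge-|Vu|\quad\text{in }\mathcal D'(\Omega),
\]
so that $g$ is a signed Radon measure in $\Omega$. If $u$ and the density of the absolutely continuous part of $g$ vanish on a common set $E\subset\Omega$ of positive measure, then $u\equiv0$ in $\R^n$.
\end{theorem}

\subsection{Flatness at almost every zero}
Assume the hypotheses of Theorem~\ref{thm:ucp}. For smooth $\Phi$ put
\[
\|\Phi\|_*=\max_{|\alpha|\le2}\sup_y(1+|y|)^{\nu+|\alpha|}|\partial^\alpha\Phi(y)|.
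\]
Splitting the singular integral at distance $(1+|y|)/2$ gives $|\Ls\Phi(y)|\le C\|\Phi\|_*(1+|y|)^{-n}$. Thus $\langle g,\Phi\rangle:=\int u\Ls\Phi$ is bounded by $C\|\Phi\|_*$. Taking $\Phi=k*\eta$ with $\eta\in C_c^\infty$, we find for any $\chi\in C_c^\infty(\Omega)$ that
\begin{equation}\label{eq:rep}
u(x)=k*(\chi g)(x)+\langle g,(1-\chi)k(x-\cdot)\rangle
\end{equation}
a.e.\ in the interior of $\{\chi=1\}$. The last term is smooth there.

After a translation and a dilation, $\overline{B_4}\subset\Omega$ and $|E\cap B_1|>0$. Discarding a null set, we have $|g|(B_r(x))=o(r^n)$ for each $x\in E$. Egorov's theorem gives a compact set $E_0\subset E\cap B_1$ of positive measure on which $r^{-n}|B_r(x)\setminus E|\to0$ uniformly. Fix an integer $N\ge1$, put $M=N+2$, and define
\[
H(x,r)=r^N+\sup_{r\le\rho\le1}(r/\rho)^N\rho^{-n}|g|(B_\rho(x)).
\]
By compactness, polynomials $P$ of degree less than $M$ satisfy
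\begin{equation}\label{eq:remez}
\sup_{B_3}|P|\le C_M\int_A|P|\qquad\text{whenever }A\subset\overline{B_1},\ |A|\ge|B_1|/2 .
\end{equation}

\begin{lemma}[Gain from the zero set]\label{lem:gain}
There is a bounded nondecreasing function $\theta$ with $\theta(0+)=0$ such that
\[
\int_{B_r(x)}(r^{-2s}+|V|)|u|\le\theta(r)\,r^nH(x,r)\qquad(x\in E_0,\ 0<r\le1).
\]
\end{lemma}

\begin{proof}
Since $H=H(x,r)\ge r^N$, only small $r$ matter. On $B=B_r(x)$ write $u=k*(1_{B_{2r}(x)}g)+w$. Formula \eqref{eq:rep}, with $\chi=1$ on $B_3$, gives
\[
\sup_B|\nabla^Mw|\le C+C\sum_{2\le2^j\le1/r}(2^jr)^{-\nu-M}|g|(B_{2^jr}(x))\le Cr^{2s-M}H .
\]
Hence $w=P+O(r^{2s}H)$ on $B$, where $\deg P<M$. Fix $1<\beta<n/\nu$. The $L^\beta$ mean of $k*(1_{B_{2r}(x)}|g|)$ over $B$ is at most $Cr^{2s}H$. Since $u=0$ on half of $B$, a rescaling of \eqref{eq:remez} yields $|P|\le Cr^{2s}H$ on $B$. Therefore
\[
|u|\le k*(1_{B_{2r}(x)}|g|)+Cr^{2s}H\quad\text{a.e.\ in }B.
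\]
It follows that $\int_B|Vu|\le C\kappa(V;B)r^nH$. H\"older's inequality on $B\setminus E$ gives $\int_B|u|\le C(r^{-n}|B\setminus E|)^{1-1/\beta}r^{n+2s}H$.
\end{proof}

\begin{proposition}[Flatness]\label{prop:flat}
At each density point $x_0$ of $E_0$, both $|g|(B_r(x_0))$ and $\int_{B_r(x_0)}|u|$ are $O(r^N)$ for every $N$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:gain} it suffices to show that $r^{-n-N}|g|(B_r(x_0))$ is bounded. Suppose it is not. Near-maximizers on the intervals $[1/j,1]$ give radii $r_j\to0$ such that $h_j=r_j^{-n}|g|(B_{r_j}(x_0))$ satisfies $H(x_0,r_j)\le3h_j$. Put
\[
u_j(y)=\frac{u(x_0+r_jy)}{r_j^{2s}h_j},\qquad g_j=\Ls u_j.
\]
Then $|g_j|(B_1)=1$. Lemma~\ref{lem:gain} gives $(g_j)_-(B_2)\to0$, and for $1\le K\le1/r_j$ we have
\begin{equation}\label{eq:growth}
|g_j|(B_K)\le3K^{n+N},\qquad \int_{B_K}|u_j|\le3\theta(Kr_j)K^{n+2s+N}.
\end{equation}
Define the tail
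\[
\Xi_j(y)=-c_{n,s}\int_{|z|>4}\frac{u_j(z)}{|y-z|^{n+2s}}\,dz .
\]
Then $\nabla^M\Xi_j\to0$ uniformly on $B_3$. Indeed, \eqref{eq:growth} handles the region $|z|\le1/r_j$, and the rest contributes $O(r_j^M/h_j)=O(r_j^2)$.

Let $E_j$ be the compact set of $y\in\overline{B_1}$ such that $x_0+r_jy\in E_0$ and $|g_j|(B_\rho(y))\le L\rho^n$ for all $\rho\le1$. By the maximal inequality we can fix $L$ so that $|E_j|\ge|B_1|/2$ for large $j$. For $y\in E_j$ and $0<d\le10$, this definition and \eqref{eq:growth} give $H(x_0+r_jy,r_jd)\le Ch_j$. Hence
\begin{equation}\label{eq:whit}
\int_{B_d(y)}|u_j|\le C\theta(10r_j)\,d^{n+2s}.
\end{equation}
Let $d(z)=\operatorname{dist}(z,E_j)$. Cover $B_4\setminus E_j$ by balls $B_{d_i/2}(z_i)$ centered in that set, where $d_i=d(z_i)$ and the balls $B_{d_i/10}(z_i)$ are disjoint. Each covering ball lies in a ball of radius $2d_i$ centered on $E_j$. As $u_j=0$ on $E_j$, \eqref{eq:whit} implies
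\begin{equation}\label{eq:marc}
\int_{E_j}\int_{B_4}\frac{|u_j(z)|\,dz\,dy}{|y-z|^{n+2s}}
\le C\int_{B_4\setminus E_j}\frac{|u_j|}{d^{2s}}
\le C\theta(10r_j)\sum_id_i^n\longrightarrow0 .
\end{equation}

Let $y\in E_j$ be a point where the inner integral is finite, and let $\eta_\varepsilon$ be a mollifier. Then $\eta_\varepsilon*g_j(y)\to0$ as $\varepsilon\to0$, because $x_0+r_jy\in E$. Also $|\Ls\eta_\varepsilon(z)|\le C|z|^{-n-2s}$ uniformly in $\varepsilon$. Dominated convergence gives
\[
\int_{\R^n}u_j(z)|y-z|^{-n-2s}\,dz=0 .
\]
So \eqref{eq:marc} shows that $\int_{E_j}|\Xi_j|\to0$. By Taylor's formula and \eqref{eq:remez}, $\Xi_j\to0$ uniformly on $B_3$. Choose $\zeta\in C_c^\infty(B_2)$ with $1_{B_1}\le\zeta\le1$. Then
\[
1\le\langle g_j,\zeta\rangle+2(g_j)_-(B_2)
=\int_{B_4}u_j\Ls\zeta+\int\Xi_j\zeta+2(g_j)_-(B_2)\longrightarrow0,
\]
which is a contradiction.
\end{proof}

\subsection{Two estimates for Riesz potentials}
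Set
\[
k_j(x,y)=\frac{(-y\cdot\nabla)^jk(x)}{j!},\qquad K_m(x,y)=k(x-y)-\sum_{j<m}k_j(x,y).
\]

\begin{lemma}[Taylor remainders]\label{lem:kernel}
We have
\begin{equation}\label{eq:kj}
|\partial_x^\alpha k_j(x,y)|\le C_\alpha(1+j)^{\nu+|\alpha|}|y|^j|x|^{-\nu-j-|\alpha|}.
\end{equation}
Let $m\ge32$ and $m-1\le\tau\le m$. The quantity
\[
C_\alpha m^{\nu+1+|\alpha|}|x|^{-\nu-|\alpha|}(|y|/|x|)^\tau
\]
bounds $|\partial_x^\alpha K_m(x,y)|$ when $|x-y|\ge|x|/(2m)$. It bounds $|\partial_x^\alpha(K_m(x,y)-k(x-y))|$ when $|x-y|\le16|x|/m$.
\end{lemma}

\begin{proof}
Let $|x|=|y|=1$ and $x\cdot y=\cos\vartheta$. For complex $|\zeta|<1$ put $z=x-\zeta y$ and $\zeta_\pm=1-\zeta e^{\pm i\vartheta}$. Then $z\cdot z=\zeta_+\zeta_-$ and $2|z|^2=|\zeta_+|^2+|\zeta_-|^2$. The holomorphic continuation in $\zeta$ therefore obeys
\[
|\partial^\alpha k(z)|\le C_\alpha|z|^{|\alpha|}|z\cdot z|^{-\nu/2-|\alpha|}\le C_\alpha(1-|\zeta|)^{-\nu-|\alpha|}.
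\]
Cauchy's estimate on $|\zeta|=1-1/(j+2)$ and homogeneity give \eqref{eq:kj}.

For the other bounds take $|x|=1$. If $|y|\le1-1/m$, sum \eqref{eq:kj} over $j\ge m$. If $|y|\ge1-16/m$, sum it over $j<m$, using $|y|^j\le C|y|^\tau$. In the latter case $|\partial^\alpha k(x-y)|\le C_\alpha m^{\nu+|\alpha|}|y|^\tau$ when $|x-y|\ge1/(2m)$.
\end{proof}

\begin{lemma}[Carleman estimate]\label{lem:carl}
Let $f$ be a Schwartz function whose moments all vanish. If $t-n/2\in\{\frac32,\frac52,\dots\}$, then
\[
\big\||x|^{t-2s}\,k*f\big\|_{L^2}\le C\,t^{-s}\big\||x|^tf\big\|_{L^2},\qquad C=C(n,s).
\]
\end{lemma}

\begin{proof}
Since $\hat f$ is flat at $0$, $k*f$ is a Schwartz function. For a spherical harmonic $Y$ of degree $l$, the function $\mathcal Mf(z)=\int f(x)|x|^zY(x/|x|)\,dx$ is holomorphic in $\Re z>-n$. Bochner's formula for the Fourier transform of $|x|^zY(x/|x|)$ \cite[Chapter IV]{SW} gives, for $-\nu<\Re z<0$,
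\[
\mathcal M(k*f)(z-2s)=4^{-s}\,\gamma\Big(\frac{n+l+z}2-s\Big)\,\gamma\Big(\frac{l-z}2\Big)\,\mathcal Mf(z),
\qquad\gamma(\zeta)=\frac{\Gamma(\zeta)}{\Gamma(\zeta+s)} .
\]
This identity continues meromorphically to the line $\Re z=t-n/2$. The Beta integral gives $|\gamma(\zeta)|\le C(\Re\zeta)^{-s}$ for $\Re\zeta\ge1/4$. So the first factor $\gamma$ is $O(t^{-s})$. In the second factor $\Re\zeta\in\frac14+\frac12\mathbb Z$, and
\[
\gamma(\zeta)=\frac{\sin\pi(\zeta+s)}{\sin\pi\zeta}\,\gamma(1-\zeta-s)
\]
shows that it is bounded also for $\Re\zeta\le-1/4$. Apply Plancherel's theorem in $\log|x|$ and sum over an orthonormal basis of spherical harmonics.
\end{proof}

\subsection{Vanishing moments and a one-sided bound}
Consider $T=\mu+S$, where $\mu$ is a finite signed measure on $\{|y|\ge1/2\}$ and $S$ is a distribution, with
\begin{equation}\label{eq:class}
G_\tau:=\int|y|^\tau d|\mu|<\infty\quad(\tau\ge0),\qquad|\langle S,\varphi\rangle|\le C\|\varphi\|_{C^2(\overline{B_1})}.
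\end{equation}
Markov's inequality gives $|\langle S,P\rangle|\le C(1+\deg P)^4\sup_{B_1}|P|$ for polynomials $P$. Together with Lemma~\ref{lem:kernel} this yields, for $|x|\ge2$, $m\ge32$ and $m-1\le\tau\le m$,
\begin{equation}\label{eq:rem}
\begin{split}
|x|^m|\langle T,K_m(x,\cdot)\rangle|\le{}&Cm^{\nu+4}|x|^{-\nu}+Cm^{\nu+1}|x|^{m-\tau-\nu}G_\tau\\
&+C\int_{|x-y|\le|x|/m}|y|^mk(x-y)\,d|\mu|(y).
\end{split}
\end{equation}

\begin{proposition}[Rigidity]\label{prop:rigid}
Assume \eqref{eq:class}, and suppose that $T$ annihilates all polynomials. Put $v=k*T$. Suppose that $\mu_-\le Z|v|\,dx$ in $\{|x|>1\}$, where $Z\ge0$ and
\begin{equation}\label{eq:Z}
\kappa(Z;\{|x|>R\})\le CR^{-2s}\qquad(R\ge1).
\end{equation}
Then $T=0$.
\end{proposition}

\begin{proof}
Suppose that $T\ne0$. Constants below are independent of $m$. Since the moments vanish, $v(x)=\langle T,K_m(x,\cdot)\rangle$ for every $m$.

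\smallskip\noindent\emph{Step 1: growth of $G_m$.}
We first claim that
\begin{equation}\label{eq:lower}
G_m^{1/m}/m\longrightarrow\infty .
\end{equation}
Otherwise, along a subsequence, the directional derivatives of order $m$ of the smooth function $\widehat T$ are bounded by $(Cm)^m$ on any given ball. By Taylor's formula, the closed set of points where $\widehat T$ is flat is then open. It contains the origin, so $T=0$. This proves \eqref{eq:lower}; in particular $\mu\ne0$.

For even $m$ the function $|y|^m$ is a polynomial, so
\[
G_m=2\int|y|^md\mu_--\langle S,|y|^m\rangle\le C2^m+2\int_{|x|>2}|x|^mZ|v|\,dx .
\]
Insert \eqref{eq:rem} with $\tau=m-s$. By \eqref{eq:Z}, the integral $\int_{|x|>2}Z|x|^{s-\nu}$ is finite, and the last term of \eqref{eq:rem} contributes at most $CG_{m-2s}\le CG_{m-s}$. Thus $G_m\le C2^m+Cm^{\nu+1}G_{m-s}$. Put $b=(\nu+1)/s>1$. Since $Cm^{\nu+1}|y|^{m-s}\le\frac12|y|^m+(C'm^b)^m$, we obtain
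\begin{equation}\label{eq:upper}
G_m\le(Cm^b)^m\qquad(m\ge2\text{ even}).
\end{equation}

\smallskip\noindent\emph{Step 2: choice of a scale.}
For $L>0$ let $m$ maximize $\log G_m-2bm\log m+Lm$ over the even integers $m\ge2$. A maximizer exists by \eqref{eq:upper}, and $m\to\infty$ as $L\to\infty$. All asymptotics below refer to this limit. Define $R$ by $\log R=2b(1+\log m)-L$. Maximality and $\log(1+j/m)\le j/m$ give
\begin{equation}\label{eq:subg}
G_{m+j}\le G_mR^je^{2bj^2/m}\qquad(j>-m\text{ even}).
\end{equation}
By log-convexity, $(G_m/G_0)^{2/m}\le G_{m+2}/G_m\le CR^2$. So \eqref{eq:lower} gives $R\ge m$ for large $m$. Also $R\le Cm^{2b}$, and \eqref{eq:subg} with $j=2-m$ gives $R^m/G_m\le C^m$.

Replace $T$ by the distribution $\varphi\mapsto(R^m/G_m)\langle T,\varphi(\cdot/R)\rangle$, and do the same for $\mu$ and $S$. Replace $Z$ by $R^{2s}Z(R\,\cdot)$, and keep the notation $v=k*T$. The moments of $T$ still vanish, and $\omega=|y|^m|\mu|$ is now a probability measure. We have $|\mu|(\R^n)\le C^m$ and
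\begin{equation}\label{eq:S}
|\langle S,\varphi\rangle|\le C^m\|\varphi\|_{C^2(\overline{B_{1/m}})},\qquad
|\langle S,P\rangle|\le C^m(1+\deg P)^4\sup_{B_{1/m}}|P| .
\end{equation}
On $\A_0=\{1/2<|x|<2\}$ we have
\begin{equation}\label{eq:small}
\mu_-\le Z|v|\,dx,\qquad\kappa(Z;\A_0)\le Cm^{-2s}.
\end{equation}

Put $\Theta(y)=(|y|+|y|^{-1})/2$. If $d\le m/(8b)$ is even and $\xi$ is a sum of $d$ independent random signs, then $\Theta^d=\mathbb E|y|^\xi$. Hence \eqref{eq:subg} gives
\[
\int\Theta^d\,d\omega\le\mathbb E\,e^{2b\xi^2/m}\le(1-4bd/m)^{-1/2}\le2 .
\]
Fix $\delta=s/(4n)$ and an integer $D\ge1+2n/\delta$. Set
\[
\ell=2\lfloor m/(16bDn)\rfloor,\qquad J=n\ell,\qquad\A=\{\Theta^J\le m^\delta\}.
\]
The shell $\A$ shrinks to the unit sphere. The choice $d=DJ$ gives
\begin{equation}\label{eq:conc}
\int_{\R^n\setminus\A}\Theta^J\,d\omega\le2m^{-2n}.
\end{equation}
For a positive measure $\sigma$, let $\|\sigma\|_r$ be the $L^2(\R^n)$ norm of $x\mapsto r^{-n}\sigma(B_r(x))$. Minkowski's inequality gives $\|\sigma\|_r\le Cr^{-n/2}\sigma(\R^n)$. Put
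\[
\omega'=1_\A|y|^m\mu_-,\qquad X=\|\omega\|_{1/m},\qquad X'=\|\omega'\|_{1/m}.
\]
Since $\omega(\A)\ge1/2$, we have $X\ge c>0$. We shall bound $X$ by $X'$, and $X'$ by a small multiple of $X$.

\smallskip\noindent\emph{Step 3: the negative part controls the whole measure.}
Let $\Sigma(y)=(2y,|y|^2-1)/(1+|y|^2)\in\mathbb S^n$, and let $\vartheta$ be the angle between $\Sigma(x)$ and $\Sigma(y)$. For $x\in\A_0$ define
\[
\Psi_x(y)=\Big(\frac{\sin(\ell\vartheta/2)}{\ell\sin(\vartheta/2)}\Big)^{2n},\qquad
P_x(y)=|y|^{m-J}\Big(\frac{1+|y|^2}2\Big)^J\Psi_x(y).
\]
The function $\Psi_x$ is a polynomial of degree at most $J$ in $\cos\vartheta=\Sigma(x)\cdot\Sigma(y)$, and $m-J\ge m/2$ is even. So $P_x=|y|^m\Theta^J\Psi_x$ is a nonnegative polynomial in $y$ of degree at most $2m$. Consequently
\[
\int P_x\,d|\mu|=2\int P_x\,d\mu_--\langle S,P_x\rangle,
\]
and $|\langle S,P_x\rangle|\le C^mm^{-m/2}$ by \eqref{eq:S}. We have $\Psi_x\le1$ everywhere, $\Psi_x\ge c$ on $B_{1/m}(x)$, and $\Psi_x(y)\le C(1+m|x-y|)^{-2n}$ on $\A_0$. With \eqref{eq:conc} this gives
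\[
m^n\omega(B_{1/m}(x))\le Cm^\delta\int\frac{m^n\,d\omega'(y)}{(1+m|x-y|)^{2n}}+Cm^{-n}\qquad(x\in\A_0).
\]
The kernel here is comparable to its average over balls of radius $1/m$, so Young's inequality applies. By \eqref{eq:conc}, points outside $\A_0$ contribute $o(1)$ to $X$. Therefore
\begin{equation}\label{eq:dom}
X\le Cm^\delta X'+o(1).
\end{equation}

\smallskip\noindent\emph{Step 4: the mollified potential.}
Put $\rho=m^{-1-\delta}$ and fix an integer $M\ge(\nu+2)/\delta$. Fix $\phi\in C_c^\infty(B_1)$ with integral one and vanishing moments of orders $1,\dots,M-1$. Let $\phi_\rho=\rho^{-n}\phi(\cdot/\rho)$. Lemma~\ref{lem:carl} applies to $f=\phi_\rho*T$, with $t=m$ or $t=m+\frac12$.

The part of $f$ coming from $S$ and from $\mu$ on $\{|y|\le m^{-\delta}\}$ is bounded by $C^m$ and supported in $B_{2m^{-\delta}}$. It contributes $o(1)$ to $\||x|^tf\|_{L^2}$. If $|y|>m^{-\delta}$ and $|x-y|<\rho$, then $|x|\le(1+1/m)|y|$, so $|x|^t\le C|y|^m\Theta(y)$. By \eqref{eq:conc},
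\[
\||x|^tf\|_{L^2}\le C\|\Theta\omega\|_\rho+o(1)\le C\|\omega\|_\rho+o(1)\le Cm^{n\delta}X .
\]
Thus $w=1_{\A_0}|x|^m|\phi_\rho*v|$ satisfies
\begin{equation}\label{eq:w}
\|w\|_{L^2}\le Cm^{-s+n\delta}X .
\end{equation}

\smallskip\noindent\emph{Step 5: the negative part is small.}
Let $z$ be within distance $1/m$ of $\A$, and write $B^i=B_{i/m}(z)$. For large $m$ we have $B^4\subset\A_0$, and $|x|^m$ is comparable to $|z|^m$ on $B^4$. On $B^3$ the function $a=v-k*(1_{B^4}\mu)$ equals
\[
\langle S,K_m(x,\cdot)\rangle+\int\big(K_m(x,y)-1_{B^4}(y)k(x-y)\big)\,d\mu(y).
\]
Apply Lemma~\ref{lem:kernel} with $\tau=m$ to the integral, and \eqref{eq:kj} and \eqref{eq:S} to the first term. This gives $|z|^m|\nabla^Ma|\le Cm^{\nu+1+M}$ on $B^3$. Convolution with $\Phi=\phi_\rho*\phi_\rho$ preserves polynomials of degree less than $M$. Hence
\[
|z|^m|a-\Phi*a|\le Cm^{\nu+1}(m\rho)^M\le C/m\quad\text{on }B^1.
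\]
Now $v=(k-\Phi*k)*(1_{B^4}\mu)+\Phi*v+(a-\Phi*a)$ and $|\Phi*k|\le C\rho^{-\nu}$. So, a.e.\ on $B^1$,
\[
|x|^m|v|\le Ck*(1_{B^4}\omega)+C\rho^{-\nu}\omega(B^4)+C\rho^{-n}\int_{B^2}w+C/m .
\]
Multiply by $Z$ and integrate over $B^1$. By \eqref{eq:small}, which also gives $\int_{B^1}Z\le Cm^{-n}$,
\[
m^n\omega'(B^1)\le Cm^{-2s+\nu\delta}\,m^n\omega(B^4)+Cm^{n\delta}\,m^n\!\int_{B^2}w+C/m .
\]
For all other $z$ the left side is zero. Taking $L^2$ norms in $z$ and using \eqref{eq:w}, we get $X'\le Cm^{-s+2n\delta}X$. Then \eqref{eq:dom} becomes
\[
X\le Cm^{-s+(2n+1)\delta}X+o(1).
\]
Since $(2n+1)\delta<s$ and $c\le X<\infty$, this is impossible for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ucp}]
By Proposition~\ref{prop:flat} and Lemma~\ref{lem:kato} we may translate so that $u$ and $|g|$ are flat at $0$, $\kappa(V;B_r)\le Cr^{2s}$ for $r\le1$, and $\overline{B_2}\subset\Omega$. Write $y^*=y/|y|^2$ and $\varphi^*(y)=|y|^{-\nu}\varphi(y^*)$. Choose $\chi\in C_c^\infty(B_2)$ with $1_{B_1}\le\chi\le1$, and define $T=\mu+S$ by
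\[
\int\varphi\,d\mu=\int\chi\varphi^*\,dg,\qquad\langle S,\varphi\rangle=\langle g,(1-\chi)\varphi^*\rangle .
\]
Flatness of $|g|$ and the bound $|\langle g,\Phi\rangle|\le C\|\Phi\|_*$ give \eqref{eq:class}. By \eqref{eq:rep} and the identity $|y||x-y^*|=|x||x^*-y|$, we have $v=k*T=u^*$ in $\{|x|>1\}$. There $\mu_-\le Z|v|\,dx$ with $Z(x)=|x|^{-4s}|V(x^*)|$. For $y\ne0$,
\[
\int_{|x|>R}Z(x)k(x-y)\,dx=\int_{B_{1/R}}|V(z)|\frac{|y^*|^\nu}{|z|^\nu}k(z-y^*)\,dz .
\]
Since $|y^*|\le|z|+|z-y^*|$, the factor multiplying $|V(z)|$ is at most $C(k(z)+k(z-y^*))$. This proves \eqref{eq:Z}, the case $y=0$ following from Fatou's lemma.

It remains to check the moments. Put $Q_j(\xi)=\langle T,(-\xi\cdot y)^j\rangle/j!$. For $|x|\ge2$,
\[
v(x)=\sum_{j<m}Q_j(\partial)k(x)+\langle T,K_m(x,\cdot)\rangle .
\]
The mean of $|v|$ over $\{R<|x|<2R\}$ decays faster than any power of $R$, because $u$ is flat. The mean modulus of the last term is $O(R^{-\nu-m})$, by \eqref{eq:rem} with $\tau=m$. As $Q_j(\partial)k$ is homogeneous of degree $-\nu-j$, it must vanish away from the origin. Taking Fourier transforms, we see that $Q_j(\xi)|\xi|^{-2s}$ is a polynomial. But $t^j|t|^{-2s}$ is not a polynomial on $\R$, so $Q_j=0$.

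Proposition~\ref{prop:rigid} now gives $T=0$. Thus $u=g=0$ in $B_1$, and Theorem~\ref{thm:anti} finishes the proof.
\end{proof}

\section{Exact recovery from obstacle states}\label{sec:exact}

Fix $q\in\Q$, an obstacle $\psi$, and a family $\mathcal F\subset H^s(\R^n)$ with $\K_{f,\psi}\neq\emptyset$ for all $f\in\mathcal F$. Let $u_f$ be the state and $\lambda_f$ its multiplier, and let $\lambda_f^{\rm ac}$ be the density of the absolutely continuous part of $\lambda_f$. The \emph{exposed set} $U$ is the essential union of the sets $D_f=\{x\in\Omega:u_f>\psi\}$. Thus $U$ is a countable union of these sets and contains each of them up to a null set. We say that $\mathcal F$ \emph{determines} $q$ if no other potential in $\Q$ gives the same measurements on $W$ with the obstacle $\psi$.

\begin{theorem}[All potentials with given data]\label{thm:exact}
Let $0<s<1$, and assume that $u_f\not\equiv0$ for all $f\in\mathcal F$. For $q'\in\Q$ the following are equivalent:
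\begin{enumerate}[(i)]
\item $\Lambda_{q',\psi}(f)|_W=\Lambda_{q,\psi}(f)|_W$ for all $f\in\mathcal F$;
\item $q'=q$ a.e.\ in $U$, and $(q-q')\psi\le\lambda_f^{\rm ac}$ a.e.\ in $\Omega\setminus U$ for each $f\in\mathcal F$.
\end{enumerate}
In particular, $\mathcal F$ determines $q$ if and only if $|\Omega\setminus U|=0$.
\end{theorem}

A state is zero only if $f\in\Ht(\Omega)$ and $\psi\le0$ q.e. It is then zero for every potential, so nothing is lost by excluding it.

\begin{proof}
As in \cite{UZ}, we apply Theorem~\ref{thm:anti} to the difference of the two states. It shows that the measurements for $f$ agree exactly when $u_f$ is also the state for $q'$. By Lemma~\ref{lem:comp}, this means that $\lambda_f+(q'-q)u_f\,dx$ is nonnegative and vanishes on $D_f$. Equivalently,
\begin{equation}\label{eq:equiv}
(q'-q)u_f=0\ \text{ a.e.\ in }D_f,\qquad(q-q')\psi\le\lambda_f^{\rm ac}\ \text{ a.e.\ in }\Omega\setminus D_f .
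\end{equation}
In $\Omega$ we have $\Ls u_f=\lambda_f-qu_f\ge-|qu_f|$. The density of this measure vanishes a.e.\ on $D_f\cap\{u_f=0\}$, so that set is null by Theorem~\ref{thm:ucp}. The first condition in \eqref{eq:equiv} therefore says that $q'=q$ a.e.\ in $D_f$. The second condition is automatic wherever $q'=q$. Letting $f$ vary gives the equivalence.

If $|\Omega\setminus U|>0$, put $q'=q+\varepsilon1_{\Omega\setminus U}(1_{\{\psi\ge0\}}-1_{\{\psi<0\}})$. For small $\varepsilon>0$ this potential lies in $\Q$, differs from $q$, and satisfies (ii).
\end{proof}

For the linear problem coercivity is unnecessary. In dimensions $n\ge2$ we obtain the following extension of the uniqueness statement in \cite[Theorem 1]{GRSU}.

\begin{corollary}[Fractional Calder\'on problem with one measurement]
Let $0<s<1$ and $q_1,q_2\in L^{n/2s,1}(\Omega)$. Let $f\in H^s(\R^n)\setminus\Ht(\Omega)$, and let $u_j\in f+\Ht(\Omega)$ solve $L_{q_j}u_j=0$ in $\Omega$. If $\Ls u_1=\Ls u_2$ in $W$, then $q_1=q_2$ a.e.
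\end{corollary}

\begin{proof}
Theorem~\ref{thm:anti} gives $u_1=u_2$, so $(q_1-q_2)u_1=0$. By Theorem~\ref{thm:ucp}, $u_1\ne0$ a.e.\ in $\Omega$.
\end{proof}

For $n\ge3$ this corollary also follows by combining Proposition~\ref{prop:flat} with \cite{Pr}.

\section{Coverage by one or two measurements}\label{sec:global}

Let $q\in\Q$, let $f_0\in C_c^\infty(\Omega_e)$ be nonzero, and assume $\K_{0,\psi}\ne\emptyset$. Put
\[
F(x)=c_{n,s}\int\frac{f_0(y)}{|x-y|^{n+2s}}\,dy\qquad(x\in\overline\Omega),
\]
and let $h\in\Ht(\Omega)$ solve $L_qh=F$ in $\Omega$. Then $f_0+h$ is the unconstrained solution, so $h\ne0$ a.e.\ in $\Omega$ by Theorem~\ref{thm:ucp}. The state for $tf_0$ has the form $tf_0+w_t$ with $w_t\in\K_{0,\psi}$, and its multiplier is $\lambda_t=L_qw_t-tF$. As in \cite[Lemma 5.3]{UZ}, the maximum principle gives
\begin{equation}\label{eq:above}
w_t\ge th\qquad(t\in\R).
\end{equation}

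\begin{lemma}[Local lower bound]\label{lem:pos}
For $x\in\Omega$ and each sufficiently small $r$ there is $c>0$ with the following property. If $0\le z\in\Ht(\Omega)$ and $L_qz\ge\beta$ in $\Omega$ for a constant $\beta\ge0$, then
\[
z\ge c\Big(\beta+\int_{\Omega\setminus B_{2r}(x)}z\Big)\quad\text{a.e.\ in }B_{r/2}(x).
\]
\end{lemma}

\begin{proof}
Let $B=B_r(x)$ satisfy $B_{2r}(x)\Subset\Omega$ and $\kappa(q;B)\le1/4$. Let $e\in\Ht(B)$ solve $L_{|q|}e=1$ in $B$. The solution for zero potential is $e_0=c_0(r^2-|\cdot-x|^2)_+^s$, and $0\le e\le e_0$. The Green function of $B$ is at most $k$, so $e_0-e\le k*(1_B|q|e)\le c_0r^{2s}/4$. Hence $e\ge c_0r^{2s}/2$ on $B_{r/2}(x)$.

Take $\zeta\in C_c^\infty(B_{2r}(x))$ with $0\le\zeta\le1$ and $\zeta=1$ near $\overline B$. In $B$ we have
\[
L_{|q|}(\zeta z)\ge L_qz-\Ls((1-\zeta)z)\ge\beta+c\int_{\Omega\setminus B_{2r}(x)}z=:\beta'.
\]
The maximum principle gives $\zeta z\ge\beta'e$.
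\end{proof}

If $f_0\ge0$, then $\min F>0$, and the lemma bounds $h$ below by a positive constant on each compact subset of $\Omega$. For bounded $q$ this is also proved in \cite{HL}, by the barrier argument that we use below to estimate $t_*$. The next lemma is a form of the Lewy--Stampacchia inequality.

\begin{lemma}[Absolute continuity]\label{lem:ls}
If $\psi\in C_c^\infty(\Omega)$, then $\lambda_t\le|L_q\psi-tF|\,dx$. In particular, if $w_t>\psi$ a.e., then $w_t=th$.
\end{lemma}

\begin{proof}
Let $w=w_t-\psi$, $0\le\varphi\in C_c^\infty(\Omega)$ and $\varphi_\varepsilon=(\varphi-w/\varepsilon)_+$. By \eqref{eq:lattice},
\[
\Bq(w,\varphi_\varepsilon)\le\varepsilon\Bq(\varphi-\varphi_\varepsilon,\varphi_\varepsilon)\le\tfrac\varepsilon4\Bq(\varphi,\varphi).
\]
We have $0\le\varphi_\varepsilon\le\varphi$, and $\varphi_\varepsilon=\varphi$ on the contact set. Hence
\[
\int\varphi\,d\lambda_t=\int\varphi_\varepsilon\,d\lambda_t\le\tfrac\varepsilon4\Bq(\varphi,\varphi)+\int|L_q\psi-tF|\varphi .
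\]
Let $\varepsilon\to0$. If the contact set is null, it follows that $\lambda_t=0$.
\end{proof}

We identify a set of amplitudes $I\subset\R$ with the family $\{tf_0:t\in I\}$. A \emph{competing pair} for $I$ consists of $q'\in\Q$ and an obstacle $\psi'$, with $\K_{0,\psi'}\ne\emptyset$, that give the same measurements as $(q,\psi)$ for all $t\in I$. We say that $I$ \emph{determines} $(q,\psi)$ if every competing pair has $q'=q$ a.e.\ and $\psi'=\psi$ q.e.

\begin{theorem}[Sharp global uniqueness]\label{thm:global}
Let $0<s<1$, $q\in\Q$ and $0\ne f_0\in C_c^\infty(\Omega_e)$. In {\rm(a)--(c)} let $\psi\in C_c^\infty(\Omega)$.
\begin{enumerate}[(a)]
\item A single amplitude $t\ne0$ determines $q$ if and only if $th>\psi$ a.e.\ in $\Omega$. The two amplitudes $\pm t$ determine $q$ for all large $t$.
\item If $f_0\ge0$, then $t_*=\operatorname{ess\,sup}_\Omega\psi/h\in[0,\infty)$. Every single $t>t_*$ determines $q$, and no set $I$ with $\sup I<t_*$ does.
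\item Let $f_0\ge0$ and $q\in L^\infty(\Omega)$, and put $t_0=\|L_q\psi\|_{L^\infty(\Omega)}/\min F$. Then $t_*\le t_0$. For $t>t_0$ the two amplitudes $\pm t$ determine $(q,\psi)$. No single amplitude does.
\item Let $\psi$ be any obstacle with $\K_{0,\psi}\ne\emptyset$, and let $\sup I=\infty$. If $f_0\ge0$ or $\inf I=-\infty$, then every competing pair has $q'=q$. If both conditions hold, then $I$ determines $(q,\psi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By \eqref{eq:above} and Lemma~\ref{lem:ls}, $w_t>\psi$ a.e.\ if and only if $th>\psi$ a.e. Theorem~\ref{thm:exact} gives the first claim.

For the second, let $t>0$ and $z=w_t+w_{-t}$. Then $L_qz\ge0$, $z\ge0$, and $z\ge t|h|-\|\psi\|_\infty$. Cover $\supp\psi$ by finitely many balls from Lemma~\ref{lem:pos}. Since $h\neq0$ a.e., we get $z\ge ct-C>2\psi$ a.e.\ on $\supp\psi$ for large $t$. Elsewhere in $\Omega$ we have $\max(w_t,w_{-t})\ge t|h|>0=\psi$ a.e. So the two states expose almost all of $\Omega$.

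(b) Lemma~\ref{lem:pos} shows that $t_*<\infty$, and $t_*\ge0$ because $\psi$ vanishes near $\partial\Omega$. Part (a) applies to each $t>t_*$. Now let $\sup I<\tau<t_*$. By Lemma~\ref{lem:ls}, $\{w_\tau=\psi\}\cap\Omega$ has positive measure. For $t\le\tau$, the function $z=(w_t-w_\tau)_+$ vanishes on $\{w_t=\psi\}$. Therefore
\[
\Bq(z,z)\le\Bq(w_t-w_\tau,z)=-\int z\,d\lambda_\tau+(t-\tau)\int Fz\le0 .
\]
Hence $w_t\le w_\tau$, and no amplitude in $I$ exposes the contact set of $w_\tau$. Apply Theorem~\ref{thm:exact}.

(c) Since $L_q(t_0h-\psi)\ge0$, we have $t_0h\ge\psi$, so $t_*\le t_0$. Let $t>t_0$. Then $w_t=th>\psi$ a.e. Moreover $L_q\psi+tF>0$, so $w_{-t}=\psi$ by Lemma~\ref{lem:comp}.

A competing pair has the same states, by Theorem~\ref{thm:anti}. Thus $\psi'\le\psi$ q.e., and $w_t>\psi'$ a.e. Its multiplier at amplitude $t$ is $(q'-q)th\,dx$, which must then vanish. So $q'=q$. Its multiplier at amplitude $-t$ now has the positive density $L_q\psi+tF$. This forces $\psi'=\psi$ a.e., and hence q.e.\ by Lemma~\ref{lem:exh}.

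For a single amplitude $t$, the pair $(q,w_t|_\Omega)$ is competing. It differs from $(q,\psi)$ unless $w_t=\psi$. In that case nothing is exposed, and $q$ is not determined.

(d) A competing pair again has the same states. On the set $\{th>\max(\psi,\psi',0)\}$ both multipliers vanish and $w_t>0$, by \eqref{eq:above}. Hence $q'=q$ a.e.\ there. These sets exhaust $\{h>0\}$ along any sequence $t\to\infty$, and $\{h<0\}$ along any sequence $t\to-\infty$. This proves the first claim.

Assume both conditions, and let $v\in\K_{0,\psi}$. For negative $t\in I$, the function $z_t=(w_t-v)_+$ vanishes on $\{w_t=\psi\}$. So $\Bq(w_t,z_t)=t\int Fz_t$, and \eqref{eq:lattice} gives
\[
\Bq(z_t,z_t)+|t|\int Fz_t\le-\Bq(v,z_t).
\]
As $t\to-\infty$, the functions $z_t$ stay bounded in $H^s$ and tend to zero in $L^1$, hence weakly in $H^s$. Since $v+z_t\ge w_t\ge\psi'$ and $\K_{0,\psi'}$ is weakly closed, $v\in\K_{0,\psi'}$. By symmetry, $\K_{0,\psi}=\K_{0,\psi'}$.

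Finally, fix $v$ in this set and $a\in\mathbb Q$, and apply Lemma~\ref{lem:exh} to $a-\psi$. For all $i$ and $j$, the function $v-\min(j\zeta_i,(v-a)_+)$ belongs to $\K_{0,\psi}$, so it lies above $\psi'$. Letting $j\to\infty$ gives $\psi'\le a$ q.e.\ on $\{\psi<a\}$. Thus $\psi'\le\psi$ q.e., and symmetry gives equality.
\end{proof}

\begin{remark}[Scope of the results]
Part (b) contains \cite[Theorem 5.5]{UZ}. By the bound in (c), one explicit amplitude works for all $q\in\Q$ with a given $L^\infty$ bound. Such a bound cannot be dropped when $\psi$ is positive somewhere. Indeed, for constant $q>0$ we have $\|h\|_{L^2}\le\|F\|_{L^2}/q$, so $t_*\to\infty$ as $q\to\infty$. For such $\psi$ and for $f_0\ge0$, a set $I$ therefore determines every $q\in\Q$ if and only if $\sup I=\infty$.

The Lorentz hypothesis enters through Lemma~\ref{lem:kato}, which lets us integrate $V$ against the Riesz potential of an arbitrary finite measure. We have not proved Theorem~\ref{thm:ucp} for all $V$ in the slightly larger space $L^{n/2s}$.
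\end{remark}

\end{document}
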